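\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\m}{\mathbf m}
\newcommand{\bi}{\mathbf i}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\la}{\lambda}

\title[Shoji's theorem on Macdonald functions]{A short proof of Shoji's theorem on Macdonald functions for $G(e,1,n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Shoji defined Macdonald functions for $S_n\ltimes(\Z/e\Z)^n$ by orthogonalization along a total order on families of symbols. Assuming a conjecture on the eigenvalues of a difference operator, he proved that they are triangular for dominance, independent of the total order, and characterized by that operator. We give a short proof by letting the variables change colour. Shoji's operator then becomes one component of a simpler operator, for which the analogue of the conjecture is immediate. Triangularity and independence of the order follow with no conjecture, and we obtain the exact condition under which the characterization holds.
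\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Previous results}
Shoji \cite{Sh} introduced functions $P^\pm_\alpha(x;q,t)$ indexed by $e$-tuples of partitions, together with difference operators $E^\pm$ that are block triangular with respect to families of symbols of type $(1,0)$. His Conjecture~A says that distinct diagonal blocks have no common eigenvalue; he checked it for $e=2$, $n\le5$. His main theorem \cite[Theorem 3.6]{Sh} says that, \emph{if Conjecture A holds}, the $P_\alpha^\pm$ are characterized by the properties \eqref{tri} and \eqref{eig} below, and so do not depend on the total order used to define them. Of these assertions he proves only \eqref{eig} unconditionally. The case $e=1$ is due to Macdonald \cite[VI.3--4]{Mac}.

I know of no other proof of Shoji's theorem. The later paper \cite{Sh2} treats Hall--Littlewood functions for a different order, without families. The operators of Orr, Shimozono and Wen \cite{OS,OSW}, obtained from quantum toroidal algebras, characterize the wreath Macdonald polynomials, which are different functions \cite[\S4.4]{OS}.

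\subsection*{What is new}
Shoji fixes the number of variables of each of $e$ colours. We fix only the total number, and use Macdonald's own formula with the shift $x\mapsto qx$ replaced by $(x,c)\mapsto(qx,c\pm1)$, where $c$ is the colour. At $q=t$ the resulting operator is conjugate to a product of one-variable operators, and its eigenvalues visibly separate the families. Hence $P^\pm_\alpha$ is simply a spectral projection of a Schur function.

This one formula gives existence, orthogonality, triangularity, independence of the order and the equation \eqref{eig}. It replaces Shoji's Gram--Schmidt construction and his induction on Sylvester matrix equations. We never compute a matrix entry of the operator, and adjointness is a single determinant identity instead of a signed matching of Schur coefficients. The proof uses only linear algebra and textbook facts on Schur functions. It uses no result of \cite{Sh}. It also proves more than Shoji's theorem: part (a) below is unconditional, and part (c) is an equivalence.

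Two ingredients are borrowed. The telescoping of the kernel in Lemma~\ref{adj} is Macdonald's device \cite[VI.3]{Mac}, also used by Shoji. Treating colour as an internal state of a particle is standard for spin Calogero--Sutherland models; see for example \cite{Ug}.

\section{The theorem}

Let $F=\mathbb C(q,t)$. A \emph{shape} is a vector $\m=(m_0,\dots,m_{e-1})$ of nonnegative integers; put $M=\sum m_k$. Let $\Xi_\m$ be the ring of polynomials over $F$ in the variables $x_j^{(k)}$ ($k\in\Z/e$, $1\le j\le m_k$) that are symmetric in each colour $k$. Its part $\Xi^n_\m$ of degree $n$ has the bases
\[
s_\alpha=\prod_k s_{\alpha^{(k)}}(x^{(k)}),\qquad m_\alpha=\prod_k m_{\alpha^{(k)}}(x^{(k)}),
\]
where $\alpha$ is an $e$-tuple of partitions of total size $n$ and $\alpha^{(k)}$ has at most $m_k$ parts. Put $\delta^{(k)}=(m_k-1,\dots,1,0)$. Then $s_\alpha=a_{\alpha+\delta}/a_\delta$, where $a_\gamma$ is the antisymmetrization of $x^\gamma$ over $\prod_k S_{m_k}$.

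\subsection*{Families}
Let $\la(\alpha)$ be the partition obtained by sorting all $M$ entries of the \emph{symbol} $\alpha+\delta$. Write $\beta\sim\alpha$ if $\la(\beta)=\la(\alpha)$, and $\beta<\alpha$ if $\la(\beta)<\la(\alpha)$ strictly in dominance order. The classes of $\sim$ are the \emph{families}. Let $\prec$ be any total order on the families that refines $<$, and write $\beta\prec\alpha$ if the family of $\beta$ strictly precedes that of $\alpha$. Shoji's orders, along which $\sum(i-1)\la_i$ weakly decreases, are of this kind.

\subsection*{The form}
Shoji's kernel is
\[
\Pi(x,y)=\prod_{k,i,j}\ \prod_{r\ge0}\frac{1-tq^rx_i^{(k)}y_j^{(k+r+1)}}{1-q^rx_i^{(k)}y_j^{(k+r)}} ,
\]
where $x$ and $y$ both have shape $\m$. In terms of power sums,
\begin{equation}\label{log}
\log\Pi=\sum_{l\ge1}\ \sum_{k,r=0}^{e-1}\frac{q^{rl}}{l(1-q^{el})}\,p_l(x^{(k)})\bigl(p_l(y^{(k+r)})-t^lp_l(y^{(k+r+1)})\bigr).
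\end{equation}
So the coefficients of $\Pi$ lie in $\Q(q,t)$ and are regular at $q=t$. There the product telescopes to $\prod(1-x_i^{(k)}y_j^{(k)})^{-1}=\sum s_\alpha(x)s_\alpha(y)$. Hence the part of $\Pi$ of bidegree $(n,n)$ is a nondegenerate tensor $\sum f_i(x)g_i(y)$, with $(f_i)$ and $(g_i)$ bases of $\Xi_\m^n$. Let $\langle\ ,\ \rangle$ be the bilinear form dual to this tensor: $\langle f_i,g_j\rangle=\delta_{ij}$.

The \emph{Macdonald functions} for $\prec$ are defined by
\begin{equation}\label{GS}
P^\pm_\alpha\in s_\alpha+\sum_{\beta\prec\alpha}Fs_\beta,\qquad
\langle P^+_\alpha,P^-_\beta\rangle=0\ \text{ unless }\alpha\sim\beta .
\end{equation}

\subsection*{Shoji's operator}
For $\bi=(i_k)_{k\in\Z/e}$ with $1\le i_k\le m_k$, let $S^\pm_{v,\bi}$ be the simultaneous substitution $x^{(k)}_{i_k}\mapsto vx^{(k\mp1)}_{i_{k\mp1}}$ for all $k$. Put
\[
D^\pm=D_\m^\pm=\sum_{\bi}\frac{S^\pm_{t,\bi}a_\delta}{a_\delta}\,S^\pm_{q,\bi},\qquad E^\pm=t^{-M}(D^\pm-b),
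\]
where the scalar $b\in F$ is arbitrary. These operators preserve $\Xi^n_\m$, by Lemma~\ref{comp} below. Write $E^\pm m_\alpha=\sum_\beta h^\pm_{\alpha\beta}m_\beta$, and put $H^\pm_\cF=(h^\pm_{\alpha\beta})_{\alpha,\beta\in\cF}$ for each family $\cF$.

\begin{theorem}
Let $e$, $\m$ and $n$ be arbitrary.

\textup{(a)} The conditions \eqref{GS} have a unique solution. It is defined over $\Q(q,t)$, does not depend on $\prec$, and satisfies
\begin{equation}\label{tri}
P^\pm_\alpha\in m_\alpha+\sum_{\beta<\alpha}Fm_\beta .
\end{equation}

\textup{(b)} This solution also satisfies
\begin{equation}\label{eig}
E^\pm P^\pm_\alpha=\sum_{\beta\sim\alpha}h^\pm_{\alpha\beta}P^\pm_\beta .
\end{equation}

\textup{(c)} For either sign, \eqref{tri} and \eqref{eig} characterize the $P^\pm_\alpha$ if and only if $H^\pm_\cF$ and $H^\pm_\cG$ have no common eigenvalue whenever $\cG<\cF$. In particular they do so if Conjecture~A holds.
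\end{theorem}

Taking all $m_k\ge n$ gives Shoji's theorem in infinitely many variables; see \S\ref{limit}.

\section{One operator for all shapes}

Fix $M$ and $N=n+|\delta|$. Let $u$ be a new indeterminate, and extend scalars to $K=F(u)$.

A \emph{coloured point} is a pair $z=(x,c)$, where $x$ is a variable and $c\in\Z/e$. We consider functions $f(z_1,\dots,z_M)$ that are polynomials in $x_1,\dots,x_M$ for each colouring $(c_1,\dots,c_M)$. The group $S_M$ permutes the points. Each colouring is a permutation of a unique sorted colouring $(0^{m_0},1^{m_1},\dots)$, whose stabilizer is $\prod_kS_{m_k}$. So restriction to the sorted colourings identifies the symmetric functions with the direct sum of the $\Xi_\m$ over all shapes with sum $M$. Let $\Delta$ be the alternating function that restricts to $a_\delta$ in every shape. Multiplication by $\Delta$ is a bijection from symmetric to alternating functions.

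An index $\alpha$ now carries its own shape. Let $V$ be the finite-dimensional span of all $s_\alpha$ with $|\la(\alpha)|=N$. Let $V_{\le\la}$ and $V_{<\la}$ be the spans of those with $\la(\alpha)\le\la$ and $\la(\alpha)<\la$. Since $a_\delta s_\alpha=a_{\alpha+\delta}$, an element $f$ of $V$ lies in $V_{\le\la}$ exactly when every monomial of $\Delta f$, in every colouring, has sorted exponent $\le\la$.

Put $\tau^\pm_v(x,c)=(vx,c\pm1)$. For $I\subseteq\{1,\dots,M\}$, let $T^\pm_{v,I}$ substitute $\tau_v^\pm z_i$ for $z_i$ for all $i\in I$. Define
\[
\boxed{\ \cD^\pm f=\Delta^{-1}\sum_I u^{|I|}\,(T^\pm_{t,I}\Delta)\,(T^\pm_{q,I}f).\ }
\]
For $f\in V$ the sum is alternating and homogeneous of degree $N$, so $\cD^\pm$ acts on $V$. Its matrix in the basis $(s_\alpha)$ has entries in $\Z[q,t,u]$.

\begin{lemma}\label{comp}
For $f\in\Xi^n_\m$, the coefficient of $u^e$ in the component of $\cD^\pm f$ of shape $\m$ is $(-1)^{e-1}D^\pm f$.
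\end{lemma}

\begin{proof}
Shifting the colours in $I$ preserves the shape exactly when $I$ has equally many points of each colour. If $|I|=e$, such an $I$ is a choice $\bi$ of one point of each colour. An $e$-cycle then restores the sorted colouring. This turns $T^\pm_{v,I}$ into $S^\pm_{v,\bi}$, fixes $f$, and multiplies $\Delta$ by $(-1)^{e-1}$.
\end{proof}

\begin{lemma}[Triangularity]\label{triang}
The operators $\cD^\pm$ preserve every $V_{\le\la}$, and hence every $V_{<\la}$. Also, within each shape, $s_\alpha\in m_\alpha+\sum_{\beta<\alpha}\Z m_\beta$.
\end{lemma}

\begin{proof}
Let $x^\gamma$ occur in $a_\delta$ and $x^\nu$ in $s_\alpha$. Each row of $\nu$, once sorted, is dominated by the corresponding row of $\alpha$ \cite[I.6]{Mac}. So any $r$ entries in a row of $\gamma+\nu$ have sum at most that of the first $r$ entries in that row of $\alpha+\delta$. Adding over the rows shows that the sorted sequence of all entries of $\gamma+\nu$ is $\le\la(\alpha)$. Up to permutation, every monomial of $(T^\pm_{t,I}\Delta)(T^\pm_{q,I}s_\alpha)$ is such an $x^{\gamma+\nu}$. This proves the first claim.

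It also shows that $\la(\beta)\le\la(\alpha)$ if $m_\beta$ occurs in $s_\alpha$. The sum of the squares of the parts of a partition increases strictly with dominance. Applying this to the rows of $\beta+\delta$ and $\alpha+\delta$ gives $\la(\beta)\neq\la(\alpha)$ unless $\beta=\alpha$.
\end{proof}

Let $\chi_\la\in K[X]$ be the product of the characteristic polynomials of $\cD^+$ and $\cD^-$ on $V_{\le\la}/V_{<\la}$.

\begin{lemma}[Separation]\label{sep}
The polynomials $\chi_\la$ are pairwise coprime.
\end{lemma}

\begin{proof}
They are monic with coefficients in $\Z[q,t,u]$, so it suffices to show that their resultants are nonzero at $q=t$. There
\[
\Delta\,\cD^\pm f=\prod_{i=1}^M\bigl(1+uT^\pm_{t,\{i\}}\bigr)(\Delta f).
\]
If $\la(\alpha)=\la$, then $\Delta s_\alpha$ lies in the span of the functions $\prod_i\xi_i^{c_i}x_i^{\nu_i}$, where $\xi_i^e=1$ and $\nu$ is a permutation of $\la$. These are eigenfunctions of the displayed product, with eigenvalues $\prod_i(1+u\xi_i^{\pm1}t^{\nu_i})$. So at $q=t$ every root of $\chi_\la$ has this form. Such a root determines $\la$, because its zeros as a polynomial in $u$ are the $-\xi_i^{\mp1}t^{-\nu_i}$.
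\end{proof}

Give $V$ the orthogonal direct sum of the forms of the various shapes.

\begin{lemma}[Adjointness]\label{adj}
$\langle\cD^+f,g\rangle=\langle f,\cD^-g\rangle$ for all $f,g\in V$.
\end{lemma}

\begin{proof}
For points $z=(x,c)$ and $w=(y,d)$, put $\omega(z,w)=\kappa(z,w)=(1-xy)^{-1}$ if $c=d$. If $c\ne d$, put $\omega(z,w)=1$ and $\kappa(z,w)=0$. Then
\begin{equation}\label{move}
\omega(\tau^+_vz,w)=\omega(z,\tau_v^-w),\qquad\kappa(\tau^+_vz,w)=\kappa(z,\tau_v^-w).
\end{equation}
Now let $z$ and $w$ be $M$-tuples of points. Let $\varepsilon$ be $1$ if they have the same shape and $0$ otherwise, and put
\[
\Omega=\prod_{i,j}\omega(z_i,w_j),\qquad
\Phi=\prod_{i,j}\prod_{r\ge0}\frac{\omega((\tau_q^+)^rz_i,w_j)}{\omega(\tau_t^+(\tau^+_q)^rz_i,w_j)} .
\]
Thus $\varepsilon\Phi$ is the sum of the kernels $\Pi$ of all shapes. We have
\[
T^+_{q,I}\Phi=\frac\Phi\Omega\,T^+_{t,I}\Omega,\qquad\quad
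\varepsilon\,\Delta(z)\Delta(w)\,\Omega=\det\bigl(\kappa(z_i,w_j)\bigr),
\]
where the shifts act on $z$. The first identity holds because shifting $z_i$ deletes its factors with $r=0$. In the second, both sides are alternating, so we may sort the colourings. The matrix is then singular if the shapes differ. Otherwise it is block diagonal, and the identity is Cauchy's determinant in each colour.

Since $\varepsilon$ depends only on colours, $T^+_{q,I}\varepsilon=T^+_{t,I}\varepsilon$. The two identities and multilinearity in the rows give
\[
\Delta(z)\Delta(w)\,\cD^+_z(\varepsilon\Phi)
=\frac\Phi\Omega\sum_Iu^{|I|}\,T^+_{t,I}\det\bigl(\kappa(z_i,w_j)\bigr)
=\frac\Phi\Omega\det\bigl(\kappa(z_i,w_j)+u\,\kappa(\tau_t^+z_i,w_j)\bigr).
\]
By \eqref{move}, the shifts in $\Phi$ can be moved onto $w$. The same computation in the columns therefore gives
\[
\Delta(z)\Delta(w)\,\cD^-_w(\varepsilon\Phi)=\frac\Phi\Omega\det\bigl(\kappa(z_i,w_j)+u\,\kappa(z_i,\tau_t^-w_j)\bigr).
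\]
The two matrices are equal, again by \eqref{move}. Taking the component in $V\otimes V$, we get $\sum\cD^+f_i\otimes g_i=\sum f_i\otimes\cD^-g_i$ for dual bases $(f_i)$, $(g_i)$ of $V$. This is the assertion.
\end{proof}

\section{Proof of the theorem}

(a) By Lemma~\ref{sep} and the Chinese remainder theorem, choose $\varphi_\la\in K[X]$ congruent to $1$ modulo $\chi_\la$ and to $0$ modulo every other $\chi_\mu$. Since $\prod_\mu\chi_\mu$ annihilates $\cD^\pm$, the operators $\pi^\pm_\la=\varphi_\la(\cD^\pm)$ are idempotents, and $\pi^\pm_\mu\pi^\pm_\la=0$ for $\mu\ne\la$. Define
\[
P^\pm_\alpha=\pi^\pm_\la s_\alpha,\qquad\la=\la(\alpha).
\]
As $\pi_\la^\pm$ induces the identity on $V_{\le\la}/V_{<\la}$, we have $P^\pm_\alpha\in s_\alpha+V_{<\la}$. If $\mu=\la(\beta)\ne\la$, then Lemma~\ref{adj} gives
\[
\langle P_\alpha^+,P^-_\beta\rangle=\langle\pi^+_\mu\pi^+_\la s_\alpha,s_\beta\rangle=0 .
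\]

So the invertible matrix $(\langle P^+_\alpha,P^-_\beta\rangle)$ is block diagonal, and the form is nondegenerate on $V_{<\la}$. Therefore $P^+_\alpha$ is the unique solution of the linear system
\begin{equation}\label{sys}
P\in s_\alpha+V_{<\la},\qquad\langle P,V_{<\la}\rangle=0 .
\end{equation}
This system is defined over $\Q(q,t)$. Since different shapes are orthogonal, the component of a solution in the shape $\m$ of $\alpha$ is again a solution. Hence $P^+_\alpha$ lies in $\Xi_\m^n$ and is defined over $\Q(q,t)$; in particular it is free of $u$. The same holds for $P^-_\alpha$.

Return now to the single shape $\m$. We have shown that the $P^\pm_\alpha$ satisfy \eqref{GS} for every $\prec$. They satisfy \eqref{tri} by Lemma~\ref{triang}. Let $\tilde P^\pm_\alpha$ be any solution of \eqref{GS}, and put $U=\sum_{\beta\prec\alpha}Fs_\beta$. The space $U$ is spanned by the $P_\beta^\pm$ with $\beta\prec\alpha$, for either sign, and likewise by the $\tilde P^\pm_\beta$. So the form is nondegenerate on $U$, and $\tilde P^+_\alpha-P^+_\alpha$ is an element of $U$ orthogonal to $U$. It is therefore zero, and similarly $\tilde P^-_\alpha=P^-_\alpha$.

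\smallskip
(b) We drop the signs. The operator $\cD$ preserves the image of $\pi_\la$, which has as a basis the $P_\beta$ of all shapes with $\la(\beta)=\la$. Each $P_\beta$ is free of $u$ and has a single shape. So Lemma~\ref{comp} shows that $D$, and hence $E$, preserves $W_\cF=\sum_{\beta\in\cF}FP_\beta$ for each family $\cF$. Modulo the invariant subspace $V_{<\la}$ we have $P_\beta\equiv m_\beta$ whenever $\la(\beta)=\la$. Thus the matrix of $E$ on $W_\cF$ is $H_\cF$, which is \eqref{eig}.

\smallskip
(c) Functions $(\tilde P_\alpha)_{\alpha\in\cF}$ satisfy \eqref{tri} and \eqref{eig} exactly when $P_\alpha\mapsto\tilde P_\alpha-P_\alpha$ defines a linear map
\[
W_\cF\longrightarrow\bigoplus_{\cG<\cF}W_\cG
\]
commuting with $E$. A nonzero homomorphism between two finite-dimensional $F[X]$-modules exists if and only if their characteristic polynomials have a common factor. This proves (c). \qed

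\section{Shoji's formulation}\label{limit}

Shoji works in the inverse limit under the maps $\rho\colon\Xi_{\m+\mathbf 1}\to\Xi_\m$ that set the last variable of each colour to $0$, where $\mathbf 1=(1,\dots,1)$. Once all $m_k\ge n$, these maps are isomorphisms in degree $n$ and preserve $s_\alpha$, $m_\alpha$ and $\Pi$. The relations $\sim$ and $<$ are also unchanged, since enlarging $\m$ adds $1$ to each entry of $\la(\alpha)$ and appends $e$ zeros. It remains to match two conventions.

\subsection*{The form}
Let $\zeta$ be a primitive $e$th root of unity, and put $p_l^{(a)}=\sum_k\zeta^{ak}p_l(x^{(k)})$. Let a bar denote complex conjugation of coefficients, fixing $q$ and $t$. Fourier inversion in $k$ turns \eqref{log} into
\[
\log\Pi=\sum_{l\ge1}\sum_{a=0}^{e-1}\frac1{el}\,\frac{1-\zeta^at^l}{1-\zeta^aq^l}\;p_l^{(a)}(x)\,\overline{p^{(a)}_l(y)} .
\]
Exponentiating gives $\Pi=\sum z_\alpha(q,t)^{-1}p_\alpha(x)\overline{p_\alpha(y)}$ in the notation of \cite[\S\S1.1, 1.3]{Sh}. So Shoji's sesquilinear form, for which the $p_\alpha$ are orthogonal with self-pairings $z_\alpha(q,t)$, is $\langle f,\bar g\rangle$. Using it in \eqref{GS} replaces $P^-_\alpha$ by its conjugate, which equals $P^-_\alpha$ by (a).

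\subsection*{The limit operator}
We have
\begin{equation}\label{stab}
\rho\,D^\pm_{\m+\mathbf 1}=(t^eD^\pm_\m+1)\,\rho .
\end{equation}
Indeed, the coefficient of $S^\pm_{q,\bi}$ in $D^\pm_{\m+\mathbf 1}$ is
\[
\prod_k\prod_{j\ne i_k}\frac{tx^{(k\mp1)}_{i_{k\mp1}}-x_j^{(k)}}{x_{i_k}^{(k)}-x_j^{(k)}} .
\]
Apply $\rho$. If $\bi$ selects no last variable, the factors involving last variables multiply to $t^e$. If it selects all of them, the term acts as the identity. Otherwise there is a $k$ for which $i_{k\mp1}$ is last and $i_k$ is not, and a numerator vanishes. This proves \eqref{stab}.

Consequently, with $b=(1-t^e)^{-1}$, the operators $E^\pm$ commute with $\rho$ and pass to the limit. Formula (3.1.1) in the arXiv version of \cite{Sh} has instead $b=\prod_k(1+t+\dots+t^{m_k-1})$, which by \eqref{stab} is compatible with $\rho$ only for $e=1$. This is harmless: neither \eqref{eig} nor Conjecture~A depends on $b$, and our theorem allows any $b$. Thus the theorem contains \cite[Theorem 3.6]{Sh} in full.

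\section{Two complements}

These are not needed for the proof above.

\subsection*{Hall--Littlewood functions}
By \eqref{log}, the matrix $(\langle s_\alpha,s_\beta\rangle)$ is regular at $q=t=0$ and is the identity there. So the solution of \eqref{sys} is regular there too, and likewise for the other sign. We may therefore set $q=0$. The functions $P^\pm_\alpha(x;0,t)$ satisfy \eqref{tri}, and they satisfy \eqref{GS} for the specialized form and every $\prec$. The uniqueness argument in (a) still applies. Hence the Hall--Littlewood functions attached to these symbols are independent of the total order. In \cite[Remark 3.7]{Sh} this was conditional on Conjecture~A.

\subsection*{The condition in (c) can fail}
Take $e=3$, $\m=(3,3,2)$ and $n=2$. Then
\[
\cF=\{(2;-;-),\ (-;2;-)\}\quad\text{and}\quad\cG=\{(1;1;-)\}
\]
are families, with partitions $(4,2,1^3,0^3)>(3,3,1^3,0^3)$. In shape $(1,1,0)$ the sum defining $D^\pm$ is empty, so \eqref{stab} gives $\rho^2D_\m^\pm=(1+t^3)\rho^2$. The map $\rho^2$ sends the three $m_\alpha$ with $\alpha\in\cF\cup\cG$ to distinct monomials and kills all the others. So both diagonal blocks of $D_\m^\pm$ are the scalar $1+t^3$.

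For this shape, then, Conjecture~A and the characterization by $E^\pm$ both fail, while (a) and (b) hold. We do not decide Conjecture~A for the shapes $(m+1,m)$ of Shoji's examples. For every shape, however, $\cD^\pm$ gives an unconditional characterization: $P^\pm_\alpha$ is the only function of the form \eqref{tri} annihilated by $\chi_{\la(\alpha)}(\cD^\pm)$, because that operator is invertible on $V_{<\la(\alpha)}$ by Lemma~\ref{sep}.

\end{document}
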